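# The Color Dipole Picture: Optimal Bounds on the Scaling Function and on $F_L$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We replace the two limiting laws of the color dipole picture by optimal bounds valid at every value of the scaling variable, and we find the exact conditions for these laws. We also prove an optimal integral inequality between $F_2$ and $F_L$ for $z$-dependent dipole cross sections that do not fall with the energy of the faster quark. It determines which values of the longitudinal-to-transverse ratio are compatible with a given growth of the saturation scale.

## INTRODUCTION

At low $x\simeq Q^2/W^2$, the measured photoabsorption cross section lies on a single curve when plotted against $\eta=(Q^2+m_0^2)/\Lambda^2_{sat}(W^2)$. Here $\Lambda_{sat}^2\propto (W^2)^{C_2}$ with $C_2\simeq0.29$ [1, 2]. In refs. [1, 3], the two ends of this curve are obtained from the color dipole picture (CDP),

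$$
\sigma_{\gamma^*p}\simeq\frac{\alpha}{\pi}\sum_qQ_q^2\,\sigma^{(\infty)}\times
\begin{cases}(1+2\rho)/(6\eta), & \eta\gg1,\\ \ln(1/\eta), & \eta\ll1.\end{cases}\tag{1}
$$

The derivation restricts the range of gluon momenta and gives no information at $\eta\sim1$. The parameter $\rho$ fixes the large-$\eta$ limit $R=1/(2\rho)$ of $\sigma_L/\sigma_T$. Its value $\rho=4/3$ comes from an uncertainty-principle argument [4] and remains in use [5].

Ewerz and Nachtmann [6] proved $\sigma_L/\sigma_T\le0.37248$ for dipole cross sections independent of the quark momentum fraction $z$. For these, however, the $1/\eta$ law acquires a logarithm [3]. For $z$-dependent cross sections their bound does not hold [7].

We allow a general $z$ dependence and obtain three results.

**I.** For any non-negative gluon spectrum, (1) is replaced by optimal bounds at all $\eta$. We give necessary and sufficient conditions for each line of (1), and for scaling.

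**II.** Assume in addition that the dipole cross section does not decrease with the energy of the faster constituent. Then, for all $W^2$, $Q^2$ and quark masses,

$$
F_2(W^2,Q^2)\ \ge\ 2F_L(W^2,Q^2)+\int_0^1dt\,\kappa(t)\,F_L(tW^2,tQ^2),\qquad
\kappa(t)=\frac{4(1-t)}{t(2-t)^2}.\tag{2}
$$

Neither the constant 2 nor the kernel $\kappa$ can be increased.

**III.** Under the same assumption, the $1/\eta$ law with bounded $\rho$ forces power growth of $\sigma^{(\infty)}\Lambda_{sat}^2$. For constant $\sigma^{(\infty)}$, a pair $(C_2,\rho)$ can be realized if and only if $C_2>0$ and

$$
1+2\rho\ \ge\ \Phi(C_2),\qquad \Phi(a)=(1+a)\sum_{n=0}^\infty\frac{2^{-n}}{n+a}.\tag{3}
$$

For $C_2=0.29$ this means $R\le0.240$, which excludes $\rho=4/3$.

## THE SCALING LAWS: MODEL-INDEPENDENT BOUNDS

Let $\hat\sigma(r,z,W^2)$ be the dipole cross section, symmetric under $z\leftrightarrow\bar z=1-z$. For a quark of mass $m$ and charge $Q_q$, put $v=z\bar zQ^2$ and $\varepsilon^2=v+m^2$. The dipole formula [8] reads

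$$
\sigma_L=\frac{3\alpha Q_q^2}{2\pi}\int_0^1dz\,4z\bar z\,\frac{v}{\varepsilon^2}P_0,\qquad
\sigma_T=\frac{3\alpha Q_q^2}{2\pi}\int_0^1dz\Big[(1-2z\bar z)P_1+\frac{m^2}{\varepsilon^2}P_0\Big],\tag{4}
$$

where $P_j=\varepsilon^2\int_0^\infty dr^2\,K_j^2(\varepsilon r)\,\hat\sigma$. We use the gauge-invariant representation of refs. [3, 8], with a non-negative gluon spectrum of unrestricted range,

$$
\hat\sigma(r,z,W^2)=\int_{l^2>0} d\mu_{z,W}(l^2)\,\big(1-J_0(lr)\big),\qquad d\mu_{z,W}\ge0.\tag{5}
$$

**The kernels.** Put $D=\vec p^{\,2}+\varepsilon^2$ and $D'=(\vec p+\vec l)^2+\varepsilon^2$. By Parseval's formula,

$$
\int d^2r\,K_0^2\,(1-J_0)=\frac12\int d^2p\Big(\frac1D-\frac1{D'}\Big)^2,
$$

$$
\int d^2r\,\varepsilon^2K_1^2\,(1-J_0)=\frac12\int d^2p\Big|\frac{\vec p}{D}-\frac{\vec p+\vec l}{D'}\Big|^2 .
$$

The last integrand equals $l^2/(DD')-\varepsilon^2(1/D-1/D')^2$. With a Feynman parameter $\beta$ and $b=\beta(1-\beta)$, we have $\int d^2p/(DD')=\pi\int_0^1d\beta/(\varepsilon^2+bl^2)$. Hence $P_j=\int d\mu\,k_j(l^2/\varepsilon^2)$, where

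$$
k_0(y)=\int_0^1\frac{b\,y\,d\beta}{1+by}=1-\frac{\theta}{\sinh\theta},\qquad
k_1(y)=\int_0^1\frac{(\frac12-b)\,y\,d\beta}{1+by}=\theta\coth\theta-1,\tag{6}
$$

and $y=4\sinh^2(\theta/2)$. These kernels are equivalent to those of ref. [2]. We need four properties.

(a) Both kernels are increasing and concave. As $y$ grows, $k_0/y$ decreases from $1/6$ to $0$, and $k_1/y$ decreases from $1/3$ to $0$. This is read off from the integrals.

(b) We have $k_1\ge2k_0$. Indeed, $k_1-2k_0=\int d\beta\,(\frac12-3b)\,y/(1+by)$. Both factors decrease with $b$, and the first integrates to zero, so Chebyshev's integral inequality applies.

(c) The kernel $k_1$ is convex in $\ln y$, because $yk_1'(y)=1-(1+\theta/\sinh\theta)/(1+\cosh\theta)$ is increasing.

(d) The functions $k_0(y)$ and $k_1(y)-\ln(1+y)$ are bounded. They tend to $1$ and $-1$, respectively, as $y\to\infty$.

**Bounds at all $\eta$.** In the rest of this section the quarks are massless and $m_0=0$. As in ref. [3], the large-dipole limit $\sigma^{(\infty)}=\int d\mu_{z,W}$ is taken finite and independent of $z$.

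Let $\langle\cdot\rangle_L$ and $\langle\cdot\rangle_T$ denote averages with the probability measures

$$
6z\bar z\,dz\,\frac{d\mu_{z,W}}{\sigma^{(\infty)}}\qquad\text{and}\qquad \frac32(1-2z\bar z)\,dz\,\frac{d\mu_{z,W}}{\sigma^{(\infty)}}.
$$

The first measure is at most twice the second. With $u=l^2/(z\bar z)$, define

$$
\Lambda_{sat}^2=\langle u\rangle_L,\qquad \xi=u/\Lambda_{sat}^2,\qquad\rho=\langle\xi\rangle_T,\qquad \ln g=\langle\ln\xi\rangle_T .\tag{7}
$$

The first and third definitions are those of ref. [3], and we assume both quantities finite. Writing $\sigma_{L,T}=(\alpha/\pi)\sum_qQ_q^2\,\sigma^{(\infty)}I_{L,T}$, we find from (4)

$$
I_L=\langle k_0(\xi/\eta)\rangle_L,\qquad I_T=\langle k_1(\xi/\eta)\rangle_T,\qquad I=I_L+I_T .\tag{8}
$$

Jensen's inequality, applied in $\xi$ with (a) and in $\ln\xi$ with (c), gives for every $\eta>0$

$$
0<I_L\le k_0(1/\eta),\qquad k_1(g/\eta)\le I_T\le k_1(\rho/\eta).\tag{9}
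$$

By (a), (d) and monotone convergence, $\eta I\to(1+2\rho)/6$ as $\eta\to\infty$, and $I-\ln(1/\eta)\to\ln g$ as $\eta\to0$. Thus $\rho$ and $g$ are the constants in the two asymptotes. They confine $I_T$ between two shifted copies of one curve. The upper bounds in (9) are the cross sections for a spectrum concentrated at one value of $u$, which is the ansatz of ref. [2].

For each polarization, no better bounds follow from its moments in (7). To see this, note that any distribution of $u$ is realized by a dipole cross section depending on $r\sqrt{z\bar z}$. For $0<g<\rho$, take two points $\xi_1<\xi_2$ with arithmetic mean $\rho$ and geometric mean $g$, one of them carrying a weight $p\to0$.

- If $\xi_2$ carries the weight $p$, then $\rho\le\xi_2\le\rho/p$. So $p\ln\xi_2\to0$, $\xi_1\to g$, and $I_T\to k_1(g/\eta)$.
- If $\xi_1$ carries it, then $\xi_2\to\rho$ and $I_T\to k_1(\rho/\eta)$.

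For $I_L$, a single point gives the upper bound. A weight $p$ near $\xi=1/p$, with the remainder near zero, gives $I_L\to0$.

**Conditions for (1).** To describe data at different energies, the limits in (1) must be uniform in $W$. Consider any set of energies on which $\rho$ is bounded. Put $\tau(K)=\langle\xi\,\mathbf 1_{\xi>K}\rangle_T$ and $\omega(\epsilon)=\langle\mathbf 1_{\xi<\epsilon}\rangle_T$.

*The $1/\eta$ law holds uniformly if and only if $\sup_W\tau(K)\to0$ as $K\to\infty$.*

The functions $d_0=\frac16-k_0/y$ and $d_1=\frac13-k_1/y$ increase from zero. The error in the $1/\eta$ law is $(1+2\rho)/6-\eta I=\langle\xi d_0(\xi/\eta)\rangle_L+\langle\xi d_1(\xi/\eta)\rangle_T$. Splitting the averages at $\xi=\eta$ and at $\xi=K$ gives

$$
d_1(1)\,\tau(\eta)\ \le\ \frac{1+2\rho}{6}-\eta I\ \le\ d_0(K/\eta)+\rho\,d_1(K/\eta)+\frac23\,\tau(K).\tag{10}
$$

The left inequality proves necessity. The right one proves sufficiency, on letting first $\eta$ and then $K$ tend to infinity.

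*The ratio $I/\ln(1/\eta)$ tends to 1 uniformly as $\eta\to0$ if and only if $\sup_W\omega(\epsilon)\to0$ as $\epsilon\to0$.*

By (d), $I=\ln(1/\eta)+\langle\ln(\eta+\xi)\rangle_T+O(1)$, uniformly in $W$. For $\eta<\frac12$, the positive part of $\ln(\eta+\xi)$ has average at most $\rho$. The average of its negative part lies between $\omega(\eta)\ln(1/2\eta)$ and $\omega(\epsilon)\ln(1/\eta)+\ln(1/\epsilon)$, for any $\epsilon<1$. Dividing by $\ln(1/\eta)$ proves both directions.

*The functions $I_L$ and $I_T$ depend on $\eta$ alone if and only if both distributions of $\xi$ are independent of $W$.*

Sufficiency is clear from (8). For necessity, take $0<\gamma<1$. Then

$$
\int_0^\infty d\eta\,\eta^{\gamma-1}I_T=\langle\xi^\gamma\rangle_T\int_0^\infty dy\,y^{-\gamma-1}k_1(y),
$$

and likewise for $I_L$. The last integral is finite and positive. The moments $\langle\xi^\gamma\rangle$ on an interval of $\gamma$ determine the distribution.

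In particular, $W$-dependent distributions on a fixed compact interval of $\xi>0$ obey both laws uniformly, yet do not scale. Gauge invariance alone does not give scaling at intermediate $\eta$.

## THE LONGITUDINAL CROSS SECTION: AN OPTIMAL INEQUALITY

For $z\le\frac12$, the slower constituent has energy proportional to $zW^2$. The substitution $(z,W^2)\to(z/t,\,tW^2)$ with $2z\le t\le1$ leaves this energy unchanged and lowers that of the faster constituent. We assume

$$
\hat\sigma(r,z/t,tW^2)\le t^{-\delta}\,\hat\sigma(r,z,W^2),\qquad 0<2z\le t\le1,\tag{11}
$$

for some $\delta\ge0$. The case $\delta=0$ is the assumption of results II and III. A positive $\delta$ lets the cross section fall with the energy of the faster constituent.

Condition (11) holds with $\delta=0$ whenever $\hat\sigma$ depends on $z$ and $W^2$ through one of the variables $W^2$, $z\bar zW^2$ or $\min(z,\bar z)W^2$, and is non-decreasing in it. A dependence on the quark energy arises in high-energy evolution [9]. If $\hat\sigma$ also depends on $Q^2$, one replaces $Q^2$ by $tQ^2$ on the left of (11), and the proof below is unchanged. Thus $x$-dependent models such as that of ref. [10] are included.

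With $F_L=Q^2\sigma_L/(4\pi^2\alpha)$ and $F_2=Q^2(\sigma_L+\sigma_T)/(4\pi^2\alpha)$, we now prove that (5) and (11) imply

$$
F_2(W^2,Q^2)\ \ge\ 2F_L(W^2,Q^2)+\int_0^1dt\,\kappa(t)\,t^\delta F_L(tW^2,tQ^2).\tag{12}
$$

Since (12) is linear, it suffices to treat one flavor, of arbitrary mass. Put $c=3Q_q^2/(8\pi^3)$ and

$$
h[\hat\sigma,v]=v^2\int dr^2\,K_0^2(\varepsilon r)\,\hat\sigma=\Big(\frac{v}{v+m^2}\Big)^2\varepsilon^2P_0 .
$$

The first form shows that $h$ increases with $\hat\sigma$. The second shows that it increases with $v$, because $\varepsilon^2P_0=\int d\mu\,l^2\,k_0(y)/y$ increases with $\varepsilon$ by (a).

At the point $(W^2,Q^2)$, write $h(z)=h[\hat\sigma(\cdot,z,W^2),z\bar zQ^2]$ and

$$
H(t)=8c\int_0^{t/2}dz\,h(z).
$$

By (4), $F_L(W^2,Q^2)=H(1)$.

We first bound $F_2$. Drop the mass term in $\sigma_T$, and use $vP_1\ge2vP_0\ge2h$, which follows from (b). This gives $F_2-F_L\ge4c\int_0^{1/2}dz\,(1/(z\bar z)-2)\,h$. Therefore

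$$
F_2\ \ge\ 4c\int_0^{1/2}\frac{h(z)\,dz}{z\bar z}=\int_0^1\frac{2\,dH(t)}{t(2-t)}=2H(1)+\int_0^1dt\,\frac{\kappa(t)}{t}\,H(t).\tag{13}
$$

The last step uses $2/(t(2-t))=2+\int_t^1dt'\,\kappa(t')/t'$ and exchanges two integrals with non-negative integrand.

We next bound $F_L$ at the point $(tW^2,tQ^2)$, which has the same $x$. Writing the momentum fraction there as $z/t$, we have

$$
F_L(tW^2,tQ^2)=\frac{8c}{t}\int_0^{t/2}dz\;h\big[\hat\sigma(\cdot,z/t,tW^2),\;z(1-z/t)Q^2\big].
$$

Apply (11) to the first argument of $h$. Then raise the second argument to $z\bar zQ^2$. The result is

$$
t^{1+\delta}F_L(tW^2,tQ^2)\le H(t).\tag{14}
$$

Inserting (14) into (13) proves (12).

Since $F_L\ge0$, the integral in (12) may be cut off at any $t_0>0$. The inequality then involves only measurable quantities on a finite segment at fixed $x$.

Spectral positivity may be replaced here by the assumption that $\hat\sigma/r^2$ is non-negative and non-increasing in $r$. In that case $\varepsilon^2P_j=2\int dw\,w^3K_j^2(w)\,(\hat\sigma/r^2)|_{r=w/\varepsilon}$ increases with $\varepsilon$. Moreover, $w^3(K_1^2-2K_0^2)$ has zero integral [3]. It changes sign once, from positive to negative, because $K_0$ is log-convex. Hence $P_1\ge2P_0$, and the proof goes through.

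**Color transparency.** Return to massless quarks and the setting of (7). Let

$$
A(z,W^2)=\int l^2\,d\mu_{z,W}=\lim_{r\to0}\frac{4\hat\sigma}{r^2},\qquad S(W^2)=\sigma^{(\infty)}\Lambda_{sat}^2 .
$$

As in ref. [3], definitions (7) give

$$
S=12\int_0^{1/2}A\,dz,\qquad(1+2\rho)S=6\int_0^{1/2}\frac{A\,dz}{z\bar z}.\tag{15}
$$

The steps (13) and (14) apply with $8c\,h$ replaced by $12A$. They now require (11) only for $r\to0$, and they yield

$$
\big(2\rho(W^2)-1\big)\,S(W^2)\ \ge\ \int_0^1dt\,\kappa(t)\,t^\delta S(tW^2).\tag{16}
$$

By (a) and monotone convergence, this is also the large-$\eta$ limit of (12).

Equality holds in (16) whenever $(W^2)^\delta A$ is a function of $zW^2$ alone, since every step is then an identity. So neither the constant nor the kernel in (12) can be increased.

Taking $A=(zW^2)^a$ and $\delta=0$, and expanding $1/\bar z$ in (15), we obtain

$$
2+\int_0^1dt\,\kappa(t)\,t^a=\Phi(a),\qquad a>0.\tag{17}
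$$

Thus $\Phi$ decreases continuously from $\infty$ to $2$. The integral diverges for $a\le0$.

Suppose that $\rho$ is constant and that $S\propto(W^2)^{C_2}$ above some energy. Letting $W\to\infty$ in (16) gives $C_2+\delta>0$ and

$$
1+2\rho\ \ge\ \Phi(C_2+\delta).\tag{18}
$$

Power growth need not be assumed. *If $\rho(W^2)\le\rho_0$ for $W\ge W_0$, then $S\ge\mathrm{const}\cdot(W^2)^C$, with a positive constant, for every $C>-\delta$ satisfying $\Phi(C+\delta)>1+2\rho_0$.*

To prove this, use (17) to choose $0<t_0<t_1<1$ with $\int_{t_0}^{t_1}\kappa\,t^{C+\delta}dt\ge2\rho_0-1$. By (14), $(W^2)^{1+\delta}S$ is non-decreasing. So the claimed bound holds on $W_0^2\le W^2\le W_0^2/t_0$ with some positive constant. If it holds up to $W_1^2\ge W_0^2/t_0$, then (16) extends it up to $W_1^2/t_1$ with the same constant. Induction completes the proof.

**Numerical consequences.** Summing the series in (3) gives $\Phi(0.29)=5.170$. For $\delta=0$ and $C_2=0.29$, the large-$\eta$ limits therefore satisfy

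$$
\rho\ge2.085,\qquad R\le0.240,\qquad F_L/F_2\le0.194.\tag{19}
$$

Conversely, $\Phi(\frac12)=3\sqrt2\,\ln(1+\sqrt2)=3.739$ exceeds $11/3$. So $\rho=4/3$ requires $C_2+\delta>\frac12$.

The conflict with $\rho=4/3$ does not depend on taking a limit. Suppose that $\delta=0$ and $F_L(tW^2,tQ^2)\ge t^{0.29}F_L(W^2,Q^2)$ for $\frac1{20}\le t\le1$. Since $\kappa\le1/t$, (12) gives

$$
F_2/F_L\ge\Phi(0.29)-\frac{20^{-0.29}}{0.29}>3.72>\frac{11}{3}.
$$

The parameterizations of refs. [2, 3] escape (19) because they violate (11) with $\delta=0$. The first has $A\propto z\bar z\,(W^2)^{C_2}$, which needs $\delta\ge1-C_2$. The second cuts off small $z\bar z$ sharply, which violates (11) for every $\delta$. In both, a small dipole can be made to interact less by accelerating its faster constituent.

For orientation, H1 and ZEUS report $\sigma_L/\sigma_T=0.23\pm0.04$ and $0.105^{+0.055}_{-0.037}$, respectively [11]. These are averages over finite $\eta$. The proper comparison with data is through (12), and we have not carried it out.

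## COMPARISON WITH PQCD EVOLUTION

For $n\ge1$ we have $1/n\le(1+a)/(n+a)\le1$. Inserting this into (3) gives

$$
\frac1a+1+\ln2\ \le\ \Phi(a)\ \le\ \frac1a+2 .\tag{20}
$$

For $\delta=0$, (18) then implies the simple bound

$$
R\le\frac{C_2}{1+C_2\ln2}<C_2 .\tag{21}
$$

The leading term $1/a$ in (20) corresponds to the familiar small-$x$ relation $F_L\simeq\partial F_2/\partial\ln Q^2$ [12]. Inequality (12) is a one-sided, integrated counterpart of that relation. It uses no evolution equation and remains valid in the saturation region.

In refs. [1, 3], leading-order evolution and a rescaling approximation give

$$
C_2(1+2\rho)=(\xi_2/\xi_L)^{C_2},\qquad 1\le\xi_2/\xi_L\le1.5 .
$$

For $0<C_2\le1$, the right side is at most $1+C_2/2$. Our bound with $\delta=0$ is $C_2(1+2\rho)\ge1+(1+\ln2)C_2$. The two agree at leading order in $C_2$ and conflict at the next order, which leading-order evolution does not control.

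As a check, high-energy factorization [13] gives, at anomalous dimension $0<a<1$,

$$
\frac{F_2}{F_L}=\frac32+\frac1{a(1-a)} .
$$

This exceeds $1/a+2$, and so satisfies the bound $F_2/F_L\ge\Phi(a)$ that (2) imposes when $F_L\propto(Q^2)^a$ at fixed $x$.

## THE ALLOWED REGION: EXPLICIT PARAMETERIZATIONS

It remains to show that every pair allowed by (18) occurs. For $z\le\frac12$, with $W^2$ in GeV$^2$, take the Gaussian form of ref. [10] with a $z$-dependent scale,

$$
\hat\sigma=\sigma^{(\infty)}\big(1-e^{-r^2\lambda^2/4}\big),\qquad\lambda^2=\lambda_0^2\,(W^2)^{C_2}z^\nu,\qquad0<\nu\le C_2+\delta .\tag{22}
$$

Its spectrum $d\mu=\sigma^{(\infty)}e^{-l^2/\lambda^2}dl^2/\lambda^2$ is positive. The substitution in (11) multiplies $\lambda^2$ by $t^{C_2-\nu}\le t^{-\delta}$. Condition (11) follows, since $1-e^{-sy}\le s(1-e^{-y})$ for $s\ge1$.

The distributions of $u/(W^2)^{C_2}$ are independent of $W$. Hence $\Lambda_{sat}^2\propto(W^2)^{C_2}$, scaling in $\eta$ is exact, and both laws (1) hold uniformly.

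From (15), $1+2\rho=\Phi(\nu)$. As $\nu$ decreases from $C_2+\delta$ to $0$, this takes every value allowed by (18). This completes the proof of result III.

For $\delta=0$, the boundary is reached when the cross section depends only on the energy of the slower constituent. The smooth alternative $\lambda^2\propto(z\bar zW^2)^{C_2}$ also satisfies (11) with $\delta=0$. For it, (15) gives $1+2\rho=2+1/C_2$, that is,

$$
R=\frac{C_2}{1+C_2}=0.225\qquad(C_2=0.29).\tag{23}
$$

This lies close to the maximum in (19).

## CONCLUSIONS

The color-transparency and saturation laws are the two ends of the optimal bounds (9). Each holds uniformly in energy exactly when the corresponding tail of the gluon spectrum is uniformly small. Scaling between the two ends is equivalent to scaling of the spectrum.

If a dipole does not interact less when its faster constituent gains energy, then $F_2$ and $F_L$ obey (2) at all $Q^2$. The $1/\eta$ law then requires power growth with energy, and (3) is the exact allowed region for $(C_2,\rho)$.

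These statements are made within the dipole formula (4), with no upper cutoff on the $q\bar q$ mass. Condition (11) is a physical assumption, which we have not derived from QCD. A measured violation of (2) would rule out every dipole cross section satisfying (5) and (11) with $\delta=0$, whatever its $z$ dependence.
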